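\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Tight Bounds for Approximate Range Emptiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approximate range emptiness data structure stores $n$ keys from a universe of size $U$ and tells whether an interval of length at most $L$ contains a key, with false positive rate $\eps$. Goswami, Gr{\o}nlund, Larsen and Pagh proved that this takes $n\lg(L^{1-O(\eps)}/\eps)-O(n)$ bits, and obtained constant query time with $n\lg(L/\eps)+O(n\lg^{\gamma}(L/\eps))$ bits for any constant $\gamma>0$.
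We improve both bounds until they meet. For all values of the parameters, the optimal space is $(1-\eps)\,n\lg\min\{L/\eps,U/n\}\pm O(n+\lg U)$ bits, and this is attained with constant worst-case query time.
For $\eps=o(1)$ and large universes we also determine the linear term: the optimum is $n\lg(L^{1-\eps}/\eps)\pm o(n)$ bits. With words of $\Theta(\lg n)$ bits, this sharper bound is attainable in constant time if and only if $\lg(L/\eps)=o(\lg n)$.
We further find the leading constant for two-sided error, and give a data structure for exact 1d range reporting in optimal time and $\lg\binom Un+o(n)+O(\lg U)$ bits.
\end{abstract}

\section{Introduction}
In the \emph{approximate range emptiness} problem we must store a set $S$ of $n$ keys from $[U]=\{0,\dots,U-1\}$ and answer queries $I=[a;b]$ of length at most $L$. If $I$ contains a key, the answer must be \emph{non-empty}. If it does not, the answer must be \emph{empty} with probability at least $1-\eps$, where $0<\eps<1$. The guarantee holds for each fixed $S$ and $I$, over the random choices made in the construction. The case $L=1$ is approximate membership, for which about $n\lg(1/\eps)$ bits are needed~\cite{carter}. Data structures for general $L$ are known as range filters, and databases use them to avoid reading empty ranges from disk~\cite{alexiou}.

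The theory of the problem begins with Goswami, Gr{\o}nlund, Larsen and Pagh~\cite{gglp}. For $L\le U/5n$ they proved a lower bound of
\[ n\lg\left(L^{1-O(\eps)}/\eps\right)-O(n) \]
bits. They also gave a data structure with constant query time and $n\lg(L/\eps)+O(n\lg^\gamma(L/\eps))$ bits, for any constant $\gamma>0$. The Grafite filter of Costa, Ferragina and Vinciguerra~\cite{grafite} reduces the space to $n\lg(L/\eps)+2n+o(n)$ bits, but has query time $O(\lg(L/\eps))$.

These results leave two gaps. Even with unlimited query time, the bounds differ by $\Theta(\eps n\lg L)+O(n)$ bits, which is a constant fraction of the space when $\eps$ is constant. Moreover, constant query time has so far cost an unbounded number of additional bits per key.

\begin{question}
How many bits does approximate range emptiness require, and how many more are needed for constant query time?
\end{question}

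\paragraph{Our Results.}
We show that for all $n$, $U$, $L$ and $\eps$, the optimal space is
\begin{equation}\label{eq:main}
(1-\eps)\,n\lg\min\{L/\eps,\,U/n\}\ \pm\ O(n+\lg U)
\end{equation}
bits, and that it is attained with constant worst-case query time (Theorems~\ref{thm:lower} and~\ref{thm:upper}). The $O(\lg U)$ term pays for hash seeds and a few stored integers. Thus neither earlier bound was tight. In particular, for large $U$ the commonly quoted lower bound of $\lg(L/\eps)-O(1)$ bits per key is valid only when $\eps\lg L=O(1)$.

We then determine the linear term. If $\eps=o(1)$, $U=\omega(nL/\eps)$ and $\lg U=o(n)$, the optimal space is
\begin{equation}\label{eq:sharp}
n\lg\left(L^{1-\eps}/\eps\right)\pm o(n)
\end{equation}
bits. With words of $\Theta(\lg n)$ bits, any unbounded query time suffices to reach \eqref{eq:sharp}, and constant query time suffices if and only if $\lg(L/\eps)=o(\lg n)$ (Corollary~\ref{cor:sharp}). Hence the $O(n)$ overhead of our constant time solution cannot be removed in general.

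Our upper bounds rest on a new data structure for exact range emptiness. It uses $\lg\binom Un+O(n/\lg^cn+\lg U)$ bits for any constant $c$, and it also reports the keys of an interval in constant time per key (Theorem~\ref{thm:exact}). The corresponding structure in~\cite{gglp} has redundancy $O(n\lg^\gamma(U/n))$.

Finally, suppose that false negatives are allowed at rate $\delta\le1-\eps$. We show that the factor $1-\eps$ in \eqref{eq:main} becomes $1-\eps-\delta$, up to a further loss of $2\min\{\eps,\delta\}\,n\lg\lg(2L)$ in the lower bound (Theorems~\ref{thm:two} and~\ref{thm:upper}). For constant $\eps=\delta<1/2$ and $L\to\infty$, this gives $(1-2\eps\pm o(1))n\lg L$ bits. The lower bound of~\cite{gglp} for this case is $\Omega(n\lg(L\lg U)/\lg\lg U)$.

Two lower order questions remain open. We do not determine the $\lg\lg L$ term for two-sided error, nor the exact coefficient of $n$ when $\eps$ is a fixed constant.

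\paragraph{Related Work on Filters.}
Memento filter~\cite{memento} is a dynamic range filter that stores a fingerprint and a list of offsets for each non-empty block of the universe, and we use the same layout. Diva and Diva++~\cite{diva} avoid the dependence on $L$ by making assumptions on the distribution of the keys. The latter paper also surveys the practical literature.

For $L=1$, redundancy $o(n)$ can be obtained by solving linear systems~\cite{dp,porat}. Hu, Kuszmaul, Liang, Yu, Zhang and Zhou~\cite{hu} proved that constant query time forces redundancy $\Omega(n)$ when $\lg(1/\eps)$ is proportional to the word size. Section~\ref{sec:time} adapts their argument to intervals. Guo and Li~\cite{guo} determined the space needed for point queries with two-sided error.

\paragraph{Model.}
Space is measured in bits and in the worst case. We make no claims about construction time. The upper bounds are for a word RAM with multiplication, division and word size $w\ge\lg U$, and they include all hash functions and tables. The lower bounds hold even if the data structure has free access to a random string.

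\section{Lower Bounds}\label{sec:lower}
Throughout this section, $s$ is the space of the data structure and $\eps'=\eps+nL/U$.

\begin{theorem}\label{thm:lower}
Let $L\le U/5n$. A data structure that answers all intervals of length exactly $L$ with false positive rate $\eps$ and no false negatives has
\[ s\ \ge\ n\lg\left(L^{1-\eps}/\eps'\right)-O(n^2L/U). \]
If all lengths up to $L$ must be answered, then for all $n$, $L$ and $U$,
\[ s\ \ge\ (1-\eps)\,n\lg\min\{L/\eps,U/n\}-O(n). \]
\end{theorem}

As in~\cite{gglp}, the hard inputs are well-separated sets. Instead of recovering a key bit by bit, we use the answers of the data structure to give each point a weight, such that the total weight is small but the keys are heavy. The next lemma turns such weights into an entropy bound.

\begin{lemma}\label{lem:weights}
Let $Y$ be a random variable with finite range, and let $\psi\ge0$ be a function on this range that is determined by a random variable $D$. If $\psi(Y)>0$ almost surely, then
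\[ H(Y\mid D)\le\lg\E\sum_y\psi(y)-\E\lg\psi(Y). \]
\end{lemma}
\begin{proof}
Let $Q=\psi/\sum_y\psi(y)$. Relative entropy is non-negative, so $H(Y\mid D)\le\E\lg(1/Q(Y))$. Now apply Jensen's inequality to $\E\lg\sum_y\psi(y)$.
\end{proof}

\paragraph{The Hard Distribution.}
Call $T_j=[jL;(j+1)L-1]$ a \emph{block}, and let $K=\lfloor U/L\rfloor$. Choose $(J_1,\dots,J_n)$ uniformly among the tuples in $\{1,\dots,K-2\}^n$ whose entries differ pairwise by at least $2$. There are at least $(K-3n)^n$ such tuples. Then choose each key $X_i$ uniformly and independently in $T_{J_i}$. The two blocks adjacent to $T_{J_i}$ lie inside the universe and contain no key. For $X=(X_1,\dots,X_n)$ we have
\[ H(X)\ge n\lg(U-4nL)=n\lg U-O(n^2L/U). \]
Let $D$ consist of the memory contents and the free random string. The string is independent of $X$, so
\begin{equation}\label{eq:info}
s\ \ge\ H(X)-H(X\mid D)\ \ge\ n\lg U-O(n^2L/U)-\sum_iH(X_i\mid D).
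\end{equation}
Let $f(a)=1$ if $[a;a+L-1]$ lies in $[U]$ and is answered \emph{non-empty}, and let $f(a)=0$ otherwise. At most $nL$ of these intervals contain a key, so $\E\sum_af(a)\le\eps'U$.

\paragraph{The Weights.}
If $f(a)=1$ for all $a\in[x-L+1;x]$, put
\[ \psi(x)=L^{1-(f(x-L)+f(x+1))/2}, \]
and otherwise put $\psi(x)=0$. In words, a point gets weight $1$ if no query rules it out. Its weight is then multiplied by $\sqrt L$ for each of the two intervals immediately beside it that is answered \emph{empty}.

\begin{lemma}\label{lem:runs}
We always have $\sum_x\psi(x)\le\sum_af(a)$.
\end{lemma}
\begin{proof}
Consider a maximal run of $r$ consecutive ones of $f$, and the points $x$ for which $[x-L+1;x]$ lies in the run. If $r<L$ there are none. If $r=L$ there is one, and its weight is $L$. If $r>L$ there are two of weight $\sqrt L$ and $r-L-1$ of weight $1$. Their total weight is $r-(\sqrt L-1)^2\le r$.
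\end{proof}

\paragraph{Analysis.}
There are no false negatives, so $\psi(X_i)>0$. Both intervals beside $X_i$ are empty, so $f(X_i-L)$ and $f(X_i+1)$ have expectation at most $\eps$. Hence $\E\lg\psi(X_i)\ge(1-\eps)\lg L$, and Lemmas~\ref{lem:weights} and~\ref{lem:runs} give
\[ H(X_i\mid D)\le\lg(\eps'U)-(1-\eps)\lg L. \]
Together with \eqref{eq:info}, this proves the first bound of Theorem~\ref{thm:lower}.

Since $\eps'\le2$, the first bound implies $s\ge(1-\eps)n\lg(L/\eps')-O(n)$. We also have $L/\eps'\ge\frac12\min\{L/\eps,U/n\}$, which gives the second bound when $L\le U/5n$. If $U<5n$, the second bound is trivial. In the remaining case we use only queries of length $\lfloor U/5n\rfloor\ge U/10n$, which changes the minimum by a factor of at most $10$. \qed

\subsection{Extension to two-sided errors}\label{sec:two}
We now allow each non-empty interval to be answered \emph{empty} with probability $\delta$.

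\begin{theorem}\label{thm:two}
Let $p=1-\eps-\delta\ge0$ and $\mu=\min\{\eps,\delta\}$. A data structure that answers all intervals of length up to $L$ with false positive rate $\eps$ and false negative rate $\delta$ has
\[ s\ \ge\ p\,n\lg\min\{L/\eps,U/n\}-2\mu n\lg\lg(2L)-O(n). \]
If $L\le U/5n$, this holds even when only intervals of length exactly $L$ are answered.
\end{theorem}

A single answer no longer rules out any point, so the weights must combine evidence from all distances. We do this with a Hilbert transform. The total weight is bounded by the classical harmonic function argument for the exponential integrability of conjugate functions~\cite{zygmund}. The Hilbert matrix has been used in a related way to compute the discrepancy of greater-than~\cite{sy}.

As above, we may assume $L\le U/5n$. We keep the hard distribution and use $H(X_i\mid D)=H(J_i\mid D)+H(X_i\mid J_i,D)$.

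\paragraph{Locating the Block.}
Suppose $\eps'\le1$. Give $j\in[K]$ weight $1$ if $f(jL)=1$, and weight $\eps'$ otherwise. The expected total weight is at most $\eps K+n+\eps'K\le2\eps'U/L$, and $J_i$ gets weight $\eps'$ with probability at most $\delta$. By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:block}
H(J_i\mid D)\le\lg(U/L)+(1-\delta)\lg\eps'+1.
\end{equation}
For $\eps'>1$ this inequality is trivial.

\paragraph{Locating the Key in its Block.}
We claim that
\begin{equation}\label{eq:offset}
H(X_i\mid J_i,D)\le(1-p)\lg L+2\mu\lg\lg(2L)+O(1).
\end{equation}
We may assume $L\ge4$. Condition on $J_i$ and shift coordinates so that the block is $[0;L-1]$. The key $x$ is uniform in this block. For $a=0,\dots,L$ let $g(a)=f(a)-f(a-L)\in\{-1,0,1\}$. Of the two queries in $g(a)$, one contains $x$ and the other is empty. Therefore
\[ \E[g(a)\mid x]\ge p\quad\text{for }a\le x,\qquad\E[g(a)\mid x]\le-p\quad\text{for }a>x. \]
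Put $\theta=1-1/\lg L$, and for complex $z$ with $\Im z>0$ define
\[ F(z)=\int_{-1}^{L}\frac{g(\lceil u\rceil)}{z-u}\,du,\qquad\Psi(z)=\Re e^{\theta F(z)/2}=e^{\theta\Re F(z)/2}\cos\frac{\theta\Im F(z)}2. \]
Since $|g|\le1$, we have $|\Im F|\le\pi$. Hence the cosine is at least $\cos(\theta\pi/2)\ge1/\lg L$, and $\Psi$ is a positive harmonic function. We give $y\in[L]$ the weight $\Psi(y+\im)$.

We first bound the total weight. The function $\Psi$ is bounded on $\Im z\ge1$. At $z_0=(L+1)\im$ we have $|F(z_0)|\le1$, so the Poisson formula gives
\[ \sqrt e\ \ge\ \Psi(z_0)=\frac1\pi\int_{-\infty}^{\infty}\frac{L\,\Psi(u+\im)}{u^2+L^2}\,du\ \ge\ \frac1{2\pi L}\int_{-L}^{L}\Psi(u+\im)\,du. \]
By Harnack's inequality in the unit disk around $y+\im$, we have $\Psi(u+\im)\ge\Psi(y+\im)/3$ whenever $|u-y|\le1/2$. Thus $\sum_{y\in[L]}\Psi(y+\im)=O(L)$.

Next we bound the weight of the key. The real part of $1/(x+\im-u)$ has the sign of $x-u$, so
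\[ \E[\Re F(x+\im)\mid x]\ \ge\ p\int_{-1}^L\frac{|x-u|}{(x-u)^2+1}\,du\ \ge\ p\big(\ln(x+1)+\ln(L-x)\big). \]
The average of the right side over $x$ is at least $2p(\ln L-1)$. For the imaginary part, we have
\[ \Im F(x+\im)=-\int_{-1}^L\frac{g(\lceil u\rceil)}{(x-u)^2+1}\,du. \]
This kernel has mass $\pi$ on the real line. It gives mass $\pi/4$ to each of $g(x)$ and $g(x+1)$. Hence $|\Im F(x+\im)|\le3\pi/4$ unless $g(x)=-1$ or $g(x+1)=1$. Each of these two events requires both a false positive and a false negative, and so has probability at most $\mu$. The cosine is therefore at least $\cos(3\pi/8)$ except with probability $2\mu$. It follows that
\[ \E\lg\Psi(x+\im)\ \ge\ \theta p\lg L-2\mu\lg\lg L-O(1). \]
Since $\theta\lg L=\lg L-1$, Lemma~\ref{lem:weights} gives \eqref{eq:offset}.

\paragraph{Analysis.}
Inserting \eqref{eq:block} and \eqref{eq:offset} into \eqref{eq:info} yields
\[ s/n\ \ge\ p\lg L+(1-\delta)\lg(1/\eps')-2\mu\lg\lg(2L)-O(1). \]
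As $\eps'\le2$, the first two terms sum to at least $p\lg(L/\eps')-1$. Theorem~\ref{thm:two} now follows from $L/\eps'\ge\frac12\min\{L/\eps,U/n\}$. \qed

\subsection{Extension to constant query time}\label{sec:time}
We return to one-sided error and work in the cell-probe model.

\begin{theorem}\label{thm:time}
Let $n\to\infty$, $\eps=o(1)$, $U=\omega(nL/\eps)$ and $\lg U\le w=O(\lg(L/\eps))$. A data structure that answers all intervals of length $L$ with false positive rate $\eps$, no false negatives and $t=O(1)$ probes in the worst case has $s\ge n\lg(L^{1-\eps}/\eps)+\Omega(n)$.
\end{theorem}

The strategy is that of Hu et al.~\cite{hu}. The queries associated with the keys must read almost all cells, whereas independent points would miss a constant fraction of them. This discrepancy is additional information about the keys.

Let $v=\lg(L/\eps)$, which tends to infinity, and let $\sigma=\lceil s/w\rceil$ be the number of cells. We may assume $s\le nv+n$. Theorem~\ref{thm:lower} then gives $w\sigma=(1\pm o(1))nv$, and so $\sigma=\Theta(n)$. Associate three queries with a point $x$: the block containing $x$, and the intervals $[x-L;x-1]$ and $[x+1;x+L]$. Queries that leave the universe are omitted. For a tuple of $n$ points, let $C$ be the set of cells probed by the associated queries.

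\paragraph{The Keys Probe Almost All Cells.}
Take the tuple $X$. Let $D'$ consist of the random string, the set $C$ and the contents of the cells in $C$. Apart from the random string, it has a prefix-free description of $\sigma+w|C|$ bits. Call a query \emph{visible} if it probes only cells of $C$. Then $D'$ determines which queries are visible and how they are answered.

The block $T_{J_i}$ is visible and is answered \emph{non-empty}. In expectation at most $\eps'U/L$ blocks have this property, so Lemma~\ref{lem:weights} gives $H(J_i\mid D')\le\lg(\eps'U/L)$. With probability at least $1-2\eps$, both intervals beside $X_i$ are answered \emph{empty}. In that case $X_i$ is the only point of $T_{J_i}$ that lies in no visible query answered \emph{empty}. By Fano's inequality, $H(X_i\mid J_i,D')\le1+2\eps\lg L$. Therefore
\[ \sigma+w\,\E|C|\ \ge\ H(X)-H(X\mid D')\ \ge\ (1-o(1))nv, \]
which gives $\E|C|\ge(1-o(1))\sigma$.

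\paragraph{Independent Points Do Not.}
Fix $D$. Let $P$ be the conditional distribution of $X$, and let $Q$ be the distribution on points that is proportional to the weights $\psi$ of Lemma~\ref{lem:runs}. Write $\kappa=\KL(P\,\|\,Q^n)$ for the relative entropy in bits. Let $q_c$ be the probability that the queries of a point drawn from $Q$ probe cell $c$. Then $\sum_cq_c\le3t$, so by convexity
\[ \E_{Q^n}[\sigma-|C|]=\sum_c(1-q_c)^n\ge\sigma(1-3t/\sigma)^n=\Omega(n). \]
Changing one point changes $|C|$ by at most $3t$. Marton's transportation inequality~\cite[Chapter~8]{blm} states that if a function of $n$ coordinates changes by at most $\lambda$ when one coordinate changes, then its means under $P$ and $Q^n$ differ by at most $\lambda\sqrt{n\kappa}$. Averaging over $D$ gives $\Omega(n)-o(n)\le3t\sqrt{n\,\E\kappa}$, so $\E\kappa=\Omega(n)$.

\paragraph{Analysis.}
We have the identity $H(X\mid D)=\sum_i\E\lg(1/Q(X_i))-\E\kappa$. The proof of Theorem~\ref{thm:lower} bounds each term of the sum by $\lg(\eps'U)-(1-\eps)\lg L$. Hence $s\ge n\lg(L^{1-\eps}/\eps)-o(n)+\E\kappa$, which proves Theorem~\ref{thm:time}. \qed

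\section{Upper Bounds}\label{sec:upper}
The following theorem matches Theorem~\ref{thm:lower} when $\delta=0$.

\begin{theorem}\label{thm:upper}
Let $p=1-\eps-\delta\ge0$. There is a data structure of
\[ p\,n\lg\min\{L/\eps,U/n\}+O(n+\lg U) \]
bits that answers all intervals of length up to $L$ in constant worst-case time, with false positive rate $\eps$ and false negative rate $\delta$.
\end{theorem}

Section~\ref{sec:reduction} reduces this theorem to the next lemma, which is proved in Section~\ref{sec:exact}.

\begin{lemma}\label{lem:exact}
A set of $n$ keys from $[U]$ can be stored in $n\lg(U/n)+O(n+\lg U)$ bits so that exact range emptiness queries take constant time. The keys in an interval can be reported in constant additional time per key.
\end{lemma}

We use the following standard tools. All operations take constant time.
\begin{itemize}
\item \emph{Bit vectors.} For any constant $c$, a vector of $N$ bits with $m$ ones can be stored with rank and select in $\lg\binom Nm+O(N/\lg^cN)$ bits~\cite{patrascu}.
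\item \emph{Prefix sums.} The prefix sums of $m$ non-negative integers with total $A$ can be stored in $O(m\lg(2+A/m))$ bits, using the Elias--Fano code~\cite{elias} and select.
\item \emph{Perfect hashing.} A bijection from a given set of $m$ elements of $[U^{O(1)}]$ to $[m]$ can be stored in $O(m+\lg U)$ bits~\cite{ht}. We may assume that other arguments also receive some value in $[m]$.
\item \emph{Retrieval.} A function from $m$ such elements to strings of $O(\lg U)$ bits, of total length $A$, can be stored in $O(m+A+\lg U)$ bits. To do so, concatenate the strings in the order given by a perfect hash function and store the prefix sums of their lengths. The result on other arguments is arbitrary.
\end{itemize}
Most significant bits can also be computed in constant time~\cite{fw}.

\subsection{Universe Reduction}\label{sec:reduction}
The false positives of an interval far from all keys come from hash collisions. For an interval close to a key we eliminate collisions altogether. This frees its error probability, which we spend on not storing the exact position of some keys.

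\paragraph{Discarding Keys.}
Let the keys be $y_0<\dots<y_{n-1}$, and view both the universe and the indices cyclically. The keys split the remaining points into $n$ gaps, some of which may be empty. Choose $r\in[n]$ uniformly. The \emph{zone} $Z$ is the cyclic interval from $y_r$ up to, but not including, $y_{r+\lfloor\eps n\rfloor}$. It consists of $\lfloor\eps n\rfloor$ keys and $\lfloor\eps n\rfloor$ gaps, and we store its two endpoints. The next $\lfloor\delta n\rfloor$ keys are \emph{deleted}. Let $S'$ be the set of keys that are neither in $Z$ nor deleted, so that $|S'|\le pn+2$.

A fixed key is deleted with probability at most $\delta$. A fixed empty interval lies within one gap, so it meets $Z$ with probability at most $\eps$.

If $U/n\le L/\eps$, we store $S'$ by Lemma~\ref{lem:exact} and answer \emph{non-empty} exactly when the query meets $Z\cup S'$. The error rates are as required, and the space is $pn\lg(U/n)+O(n+\lg U)$. From now on we assume $nL/\eps<U$.

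\paragraph{Hashing Blocks.}
As before, we divide the universe into blocks of length $L$. A query meets at most two of them.

\begin{lemma}\label{lem:dict}
Let $\PP$ be a set of $m$ blocks, let $S''$ be a set of $m'$ points in these blocks, and let $U^{-O(1)}\le\phi\le1$. There is a \emph{block dictionary} of
\[ m'\lg L+m\lg(1/\phi)+O(m+m'+\lg U) \]
bits that accepts every block of $\PP$, and accepts any other fixed block with probability at most $\phi$. For a subinterval of a block in $\PP$, it decides whether the subinterval meets $S''$. All operations take constant time.
\end{lemma}
\begin{proof}
Fix a perfect hash function $\pi:\PP\to[m]$. Choose a fingerprint function with $\lceil\lg(1/\phi)\rceil$ output bits from a universal family, and store the fingerprint of each $T\in\PP$ at position $\pi(T)$. A block $T$ is accepted if its fingerprint equals the one at position $\pi(T)$. Map the point with offset $o$ in block $T$ to $\pi(T)L+o\in[mL]$, and store the image of $S''$ by Lemma~\ref{lem:exact}. The space bound follows from $m'\lg(mL/m')\le m'\lg L+m$.
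\end{proof}

Let $\PP$ be the set of blocks that contain an undeleted key. We store $\PP$ and $S'$ in a block dictionary with $\phi=\eps/2$. Call a block \emph{near} if it or an adjacent block contains a key of $S$. There are at most $3n$ near blocks, and for each of them a retrieval structure stores one bit telling whether it belongs to $\PP$. A block is \emph{active} if the dictionary accepts it and the retrieved bit is $1$. We answer \emph{non-empty} to $I$ if, for some active block $T$, the piece $I\cap T$ meets $Z$ or the dictionary finds a point in it.

\paragraph{Analysis.}
If $I$ contains an undeleted key, the answer is \emph{non-empty}. Hence the false negative rate is at most $\delta$. Now let $I$ be empty. There are two cases, and which one applies depends only on $S$ and $I$.
\begin{itemize}
\item If $I$ meets a block that contains a key of $S$, then all its blocks are near. They are therefore active exactly when they belong to $\PP$. A false positive requires that $I$ meets $Z$, which has probability at most $\eps$.
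\item Otherwise no block of $I$ belongs to $\PP$. A false positive requires that one of them is accepted, which has probability at most $2\phi=\eps$.
\end{itemize}
The space is $(pn+2)\lg L+((1-\delta)n+1)\lg(2/\eps)+O(n+\lg U)$. Since $\eps\lg(1/\eps)\le1$ and $L/\eps\le U$, this is $pn\lg(L/\eps)+O(n+\lg U)$. Theorem~\ref{thm:upper} follows. \qed

\subsection{Range Emptiness Data Structure}\label{sec:exact}
We now prove Lemma~\ref{lem:exact}. As in~\cite{gglp,abr}, a query is reduced to finding the first or last key with a given prefix. This is weak prefix search~\cite{weak}, and the index for it accounts for the redundancy in~\cite{gglp}. We give an index whose size is sublinear in the lengths of the prefixes that consecutive keys share. Storing the shared prefixes only once then saves more bits than the index costs.

\paragraph{Storing the Keys.}
Let $b=\lfloor\lg(U/n)\rfloor$, and divide the universe into $O(n)$ \emph{buckets} of length $2^b$. The bucket sizes, written in unary in a bit vector, take $O(n)$ bits. They give the bucket of each rank and the ranks in each bucket. The last $b$ bits of a key form its \emph{suffix}.

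If $y_i$ and $y_{i+1}$ lie in the same bucket, let $\lambda_i$ be the length of the longest common prefix of their suffixes. Otherwise let $\lambda_i=0$. Put $\Lambda=\sum_i\lambda_i$, and choose a parity such that the indices $i$ of that parity contribute at least $\Lambda/2$. For each such $i$, omit the first $\lambda_i$ bits of the suffix of $y_{i+1}$. These bits can be read from the suffix of $y_i$, which is kept whole. We concatenate what remains and store the prefix sums of the omitted lengths. This gives constant time access to the key of any rank, using
\begin{equation}\label{eq:keys}
nb-\Lambda/2+O(n\lg(2+\Lambda/n)+\lg U)
\end{equation}
bits.

\paragraph{Heads.}
View each bucket as a complete binary tree of depth $b$, whose nodes are dyadic intervals. We write $|u|$ for the depth of a node $u$, and count $u$ among its own ancestors. A node is \emph{branching} if both its children contain keys. Taking lowest common ancestors gives a bijection between the pairs $y_i,y_{i+1}$ in a common bucket and the branching nodes, and the node of such a pair has depth $\lambda_i$.

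A \emph{head} is a non-empty root or a child of a branching node. The head of a non-empty node $u$ is the deepest head among its ancestors, and it contains the same keys as $u$.

Consider a bucket with $k\ge1$ keys. It has $2k-1$ heads. Let $h$ be their maximum depth, and put
\[ \rho=\frac1k\sum_{\text{heads }z}(|z|+2)\ \ge\ 2. \]
The $k$ heads that contain a single key are disjoint, so Kraft's inequality gives $\rho\ge\lg k$. Consequently $h\le k\rho\le\rho2^\rho$. Summing over all buckets, we have $\sum k\rho=2\Lambda+O(n)$.

The index consists of a constant number of retrieval structures, shared by all buckets. The first stores $h$ for each non-empty bucket. We describe the others next.

\paragraph{From a Node to its Head.}
Let $\Gamma=\{2^{2^j}:j\ge0\}$, and call $0,1,8,27,\dots$ the cubes. Consider a non-empty node of depth $\ell\le h$ whose head has depth $d$. We \emph{mark} the node, and store $d$ for it, if one of the following holds:
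\begin{enumerate}
\item $\ell\in\Gamma$.
\item $\ell$ is a cube and $[d;\ell]$ contains no element of $\Gamma$.
\item $[d;\ell]$ contains no cube.
\end{enumerate}
The non-empty nodes with a given head form a path. On this path, the first rule marks $O(\lg\lg(h+4))=O(\lg\rho)$ nodes. The second rule marks $O((d+2)^{2/3})$ nodes, because $\Gamma$ has an element in $[d;(d+2)^2]$. The third rule also marks $O((d+2)^{2/3})$ nodes, because this bounds the distance from $d$ to the next cube.

Given a non-empty node $u$, we first replace it by its ancestor of depth $h$ if $|u|>h$. This does not change its head. Let $\ell=|u|$, let $\ell_1$ be the largest element of $\Gamma$ that is at most $\ell$ (if there is one), and let $\ell_2$ be the largest cube that is at most $\ell$. Both are found by a most significant bit computation on a stored mask of $b+1$ bits.

If $\ell_1\ge d$, the ancestor of depth $\ell_1$ has the same head as $u$ and is marked by the first rule. If not, but $\ell_2\ge d$, the ancestor of depth $\ell_2$ has the same head and is marked by the second rule. In the remaining case $u$ itself is marked by the third rule. Three retrievals therefore produce three candidates, one of which is the head of $u$.

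\paragraph{From a Head to its Ranks.}
Here we use the bucketing by common prefixes from monotone minimal perfect hashing~\cite{mmph}. If $k\ge2$, divide the $k-1$ pairs of consecutive keys in the bucket into groups of $\lceil\lg k\rceil$ consecutive pairs, where the last group may be smaller. The \emph{anchor} of a group is the lowest common ancestor of all its keys. It is the branching node of one of the pairs in the group, so different groups have different anchors. For each anchor we store the position in the bucket at which its group starts. This takes $O(k)$ bits in total.

Let $z$ be a head. If its first key is also the first key of the bucket, we store a flag for $z$. Otherwise that key forms a pair with its predecessor, which lies outside $z$. The anchor of the group of this pair is then a proper ancestor of $z$. We store for $z$ the depth of the anchor and the position of the pair in its group, using $O(\lg(|z|+2)+\lg\rho)$ bits. From these we obtain the anchor, and then the rank of the first key of $z$. The last key is handled symmetrically.

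\paragraph{Queries.}
Suppose first that the query $[a;a']$ extends beyond the bucket of $a$. We then test the two keys on either side of the right end of that bucket.

Otherwise, let $u_0$ and $u_1$ be the children of the lowest common ancestor of $a$ and $a'$, or let $u_0=u_1=\{a\}$ if $a=a'$. If the query contains a key, then it contains the last key of $u_0$ or the first key of $u_1$. We compute the candidate ranks of these two keys, discard malformed candidates, and test each remaining key for membership in $[a;a']$. Wrong candidates, including those produced by an empty node, are harmless because every key is tested.

For a non-empty query we have now found the rank of a key inside it. Scanning left and right from this rank reports all the others.

\paragraph{Analysis.}
The number of retrieval entries of a bucket, plus their total length, is
\[ O\Big(\sum_{\text{heads }z}\big((|z|+2)^{2/3}+\lg\rho\big)\lg(|z|+2)\Big)=O(k\rho^{3/4}), \]
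by concavity. Using concavity again and $\sum k\rho=2\Lambda+O(n)$, the whole index takes $O(n(1+\Lambda/n)^{3/4}+\lg U)$ bits. Adding \eqref{eq:keys} and writing $\lambda=\Lambda/n$, the total space is
\[ nb+n\left(O\big((1+\lambda)^{3/4}\big)-\lambda/2\right)+O(\lg U)\ \le\ nb+O(n+\lg U). \]
This proves Lemma~\ref{lem:exact}. \qed

\paragraph{Extension to Sublinear Redundancy.}
The same kind of trade removes the linear term. With smaller buckets, the keys that share a bucket save more than Lemma~\ref{lem:exact} charges for them.

\begin{theorem}\label{thm:exact}
For every constant $c>0$, the operations of Lemma~\ref{lem:exact} can be supported in the same time using $\lg\binom Un+O(n/\lg^cn+\lg U)$ bits.
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Let $B=\lceil\lg^cn\rceil$. If $U\le2Bn$, store $S$ as a bit vector with redundancy $O(U/\lg^{2c}U)$.

Otherwise choose $b$ with $Bn\le U/2^b<2Bn$, and use $N=\lceil U/2^b\rceil$ buckets of length $2^b$. Suppose that $n-j$ of them are non-empty. Call a bucket \emph{crowded} if it has at least two keys. There are at most $j$ crowded buckets, and they hold at most $2j$ keys. We store:
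\begin{itemize}
\item a bit vector marking the non-empty buckets;
\item a bit vector marking which of these are crowded;
\item an array of the suffixes of the keys that are alone in their buckets;
\item the remaining keys by Lemma~\ref{lem:exact}, after numbering the crowded buckets consecutively.
\end{itemize}
A query handles the buckets that it covers completely by rank and select, and its two end buckets by the array or by Lemma~\ref{lem:exact}. The space is at most
\[ \lg\binom N{n-j}+j\lg(en/j)+nb+O(j+n/B+\lg U). \]
We have $\binom N{n-j}\le\binom Nn(B-1)^{-j}$ and $\binom Nn2^{nb}\le\binom{N2^b}n\le e^{2/B}\binom Un$. The terms that depend on $j$ thus contribute at most $j\lg O(n/(Bj))$, which is $O(n/B)$ for every $j$.
\end{proof}

\subsection{The Linear Term}\label{sec:linear}
We finally match Theorem~\ref{thm:lower} to within $o(n)$ bits.

\begin{theorem}\label{thm:sharp}
There is a constant $k_0$ such that the following holds whenever $nL/\eps\le U$ and $k$ is an integer with $k_0\le k\le\eps^{-1/3}$. There is a data structure of
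\[ n\lg\left(L^{1-\eps}/\eps\right)+O\left(\frac{n\lg k}k+k^2\lg U\right) \]
bits that answers all intervals of length up to $L$ with false positive rate $\eps$ and no false negatives. The query time is $k^{O(1)}$, and it is $O(1)$ if $k^2\lg(L/\eps)\le\frac18\lg n$.
\end{theorem}

Choose $Z$ and $S'$ as in Section~\ref{sec:reduction}, with $\delta=0$. All later random choices are made with $Z$ fixed. The plan is to store most isolated keys through linear equations, in the spirit of~\cite{dp,porat}, and to leave the other keys to a block dictionary.

\paragraph{Regular Blocks.}
A block is \emph{simple} if it contains exactly one key and this key is in $S'$. Hash each block $T$ to a pair $(g(T),\alpha(T))\in[\lceil n/k\rceil]\times[k^2]$ using a universal family. In expectation at most $n/k$ simple blocks collide with another simple block, and we fix a function for which this bound holds. The simple blocks without such a collision are \emph{regular}. Let $\PP$ be the set of all other non-empty blocks. We store $\PP$, and the keys of $S'$ in its blocks, in a block dictionary with $\phi=\eps/k$.

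For large $y$ there is a prime in $[y;y+O(y^{2/3})]$~\cite{ingham}. Since $L/\eps\ge k^3$, we can therefore choose a prime $V$ with
\[ (1+10/k)\,L/\eps\ \le\ V\ \le\ (1+O(1/k))\,L/\eps. \]
Choose independent functions $r_0,\dots,r_{k^2-1}$ from blocks to $\mathbb F_V$. Each is a random affine map of the block number modulo a prime of size $\Theta(kVU)$ and at least $kVU$, followed by reduction modulo $V$. Each function is pairwise independent, and it takes any given value with probability at most $(1+1/k)/V$.

The regular blocks with a common value $g$ form a group. Their values of $\alpha$ are distinct elements of $\mathbb F_V$. By interpolation there is a unique polynomial $q_g$, with one coefficient per member of the group, such that
\[ o(T)=q_{g(T)}(\alpha(T))+r_{\alpha(T)}(T) \]
equals the offset of the key for every regular block $T$. We store the coefficients, packed $k$ at a time into $\lceil k\lg V\rceil$ bits, together with the prefix sums of the group sizes.

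The value $o(T)\in[V]$ is defined for every block. A polynomial depends on at most one value of each function $r_\alpha$, and only on values at regular blocks. So if $T$ is not regular, then $r_{\alpha(T)}(T)$ is independent of $q_{g(T)}$, and
\begin{equation}\label{eq:unif}
\Pr[o(T)=y]\le(1+1/k)/V\quad\text{for every }y\in[V].
\end{equation}

\paragraph{Queries and Corrections.}
We assign to each block $T$ an \emph{image}, which is a subset of $T$. A query is answered \emph{non-empty} if it meets the image of one of its blocks. If the dictionary accepts $T$, the image consists of $T\cap Z$ and the points that the dictionary holds for $T$. Otherwise the image is the point with offset $o(T)$, or nothing if $o(T)\ge L$.

Call a near block \emph{bad} if it is accepted without being in $\PP$, or if it contains no key and has $o(T)<L$. By \eqref{eq:unif}, each near block is bad with probability at most $2\eps$. We redraw the fingerprint function and the functions $r_\alpha$ until there are at most $6k\eps n\le6n/k^2$ bad blocks. By Markov's inequality, this conditions on an event of probability at least $1-1/k$.

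The bad blocks are corrected by a filter followed by retrieval, as in~\cite{reviriego}. We store them in a second block dictionary, with no points and with $\phi=1/k$. We fix its randomness so that it accepts at most $3n/k$ other near blocks. For each near block that it accepts, a retrieval structure stores one of three instructions: follow the rule above, use $o(T)$ regardless of the first dictionary, or use the empty image. Blocks that it does not accept follow the rule above. The corrections take $O(n\lg k/k+\lg U)$ bits. They ensure that the image of every near block $T$ contains $T\cap S$ and is contained in $Z\cup S$.

\paragraph{Analysis.}
There are no false negatives. If an empty query meets a block that contains a key, then all its blocks are near. It can then be a false positive only if it meets $Z$, which has probability at most $\eps$.

Any other empty query can be a false positive only if the first dictionary accepts one of its blocks, or if one of its points has offset $o(T)$ in its block $T$. This is true whatever instruction is retrieved. Allowing for the conditioning, the probability is at most
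\[ \frac{2\eps/k+(1+1/k)L/V}{1-1/k}\ \le\ \eps\cdot\frac{2/k+(1-4/k)}{1-1/k}\ \le\ \eps \]
for $k\ge8$.

To bound the space, give each key a budget of $\lg(1/\eps)$ bits, and give each key of $S'$ a further $\lg L$ bits. The total budget is at most $n\lg(L^{1-\eps}/\eps)+\lg L$. A regular block exceeds its budget by $O(1/k)$. A block of $\PP$ with $j$ keys exceeds its budget by at most
\[ \lg k+O(j)-(j-1)\lg(1/\eps). \]
If $j\ge2$, this is negative for $k\ge k_0$, because $\lg(1/\eps)\ge3\lg k$. If $j=1$, it is $O(\lg k)$, and there are at most $\eps n+n/k=O(n/k)$ such blocks. The prefix sums, hash functions, corrections and rounding take $O(n\lg k/k+k^2\lg U)$ bits.

Every step of a query takes constant time, except for evaluating a polynomial. The polynomial has at most $k^2$ coefficients, which lie in at most $k+1$ packs, so $k^{O(1)}$ time suffices. If $k^2\lg(L/\eps)\le\frac18\lg n$, these packs occupy at most $\frac12\lg n$ bits. The evaluation is then a single lookup in a table indexed by the packs, the starting position, the group size and $\alpha(T)$. The table has $\sqrt n\lg^{O(1)}n=O(n/k)$ bits. This proves Theorem~\ref{thm:sharp}. \qed

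\begin{corollary}\label{cor:sharp}
Let $n\to\infty$, $\eps=o(1)$, $U=\omega(nL/\eps)$ and $\lg U=o(n)$. The optimal space for approximate range emptiness is $n\lg(L^{1-\eps}/\eps)\pm o(n)$ bits, and it can be attained within any query time bound that tends to infinity. If $w=\Theta(\lg n)$, it can be attained with constant worst-case query time if and only if $\lg(L/\eps)=o(\lg n)$.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bounds, apply Theorem~\ref{thm:sharp} with $k$ tending to infinity sufficiently slowly. If $w=\Theta(\lg n)$ and $\lg(L/\eps)$ is not $o(\lg n)$, then $w=O(\lg(L/\eps))$ along a subsequence, and Theorem~\ref{thm:time} applies.
\end{proof}

\end{document}
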